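\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp global stability for the inertial Kuramoto-Sakaguchi equation]{Global stability of incoherence up to the critical coupling for the Kuramoto-Sakaguchi equation with inertia}
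\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kuramoto-Sakaguchi equation with inertia $m$, noise strength $\sigma$, coupling strength $\kappa$ and an arbitrary distribution of natural frequencies. Assuming only that $m\kappa^2\min\{1,(\kappa/\sigma)^4\}\le c_0\sigma$ for a universal constant $c_0$, we prove that the phase-homogeneous state attracts every solution with a finite first moment as long as $\kappa$ does not exceed an explicit threshold $\kappa_*\ge 2\sigma$. The convergence is exponential for $\kappa<\kappa_*$ and has rate $t^{-1/2}$ for $\kappa=\kappa_*$. For a class of distributions containing the Gaussian and Lorentzian ones, $\kappa_*$ is the exact synchronization threshold. We also show that the statement becomes false for $c_0>4$. Previous global results for non-identical oscillators required $\kappa/\sigma$ to be small.
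\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
Power grids, arrays of Josephson junctions and many biological populations can be described as ensembles of oscillators which stay incoherent under weak coupling and synchronize once the coupling passes a critical value \cite{ABPRS,Ku,Sa}. This paper is about the location of that value when the oscillators have inertia, are subject to noise, and start arbitrarily far from equilibrium. The underlying particle system is
\begin{equation}\label{A-1}
d\theta^i_t=\omega^i_t\,dt,\qquad m\,d\omega^i_t=\Big(\nu^i-\omega^i_t+\frac{\kappa}{N}\sum_{j=1}^N\sin(\theta^j_t-\theta^i_t)\Big)dt+\sqrt{2\sigma}\,dB^i_t,
\end{equation}
where $m,\kappa,\sigma>0$, the $B^i$ are independent Brownian motions, and the natural frequencies $\nu^i$ are drawn from a probability measure $g$ on $\R$. For the noiseless system, see \cite{TLO} on hysteresis and \cite{CDHR} on phase-locking.

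In the limit $N\to\infty$, the law $F(t)$ of $(\theta,\omega,\nu)\in\T\times\R^2$ solves the inertial Kuramoto-Sakaguchi equation
\begin{equation}\label{KS}
\begin{aligned}
&\partial_tF+\omega\,\partial_\theta F+\frac1m\partial_\omega\Big[\big(\nu-\omega+\kappa\im(r(t)e^{-i\theta})\big)F\Big]=\frac{\sigma}{m^2}\partial_\omega^2F,\\
&r(t):=\int e^{i\theta}\,dF(t),\qquad F(0)=F^{in}.
\end{aligned}
\end{equation}
Here $F^{in}$ is a probability measure with $\nu$-marginal $g$. Since the coefficients are Lipschitz, \eqref{KS} has a unique global solution with values in probability measures, namely the law of the associated McKean process \cite{Sz}. We write $F=F_\nu\,g(d\nu)$. The phase-homogeneous, or incoherent, state is
\[
M=M_\nu\,g(d\nu),\qquad M_\nu:=\frac1{2\pi}\sqrt{\frac{m}{2\pi\sigma}}\,e^{-\frac{m}{2\sigma}(\omega-\nu)^2}.
\]
We measure the distance to $M$ in two ways:
\[
d(t):=\int(1+|\omega-\nu|)\,d|F(t)-M|,\qquad \|f\|_{H^n}^2:=\int_\R\|f_\nu\|^2_{H^n(\T\times\R)}\,g(d\nu),\quad f_\nu:=\frac{F_\nu-M_\nu}{\sqrt{M_\nu}}.
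\]

Choi, Ha, Xiao and Zhang \cite{CHXZ} proved that $f$ and its derivatives in $(\theta,\omega)$ decay exponentially, for data of any size in $H^n$ with $n\ge1$, provided that
\begin{equation}\label{A-2}
\sigma\ge C\max\Big\{m\kappa^2,\ \kappa,\ \frac1m,\ m\int(1+\nu^2)\,dg\Big\}
\end{equation}
with $C$ large. Filbet and Kang \cite[Theorem 1.1]{FK} treated weighted $L^2$ data by hypocoercivity. In our notation their condition is
\begin{equation}\label{A-3}
\sigma\ge C_\infty\max\big\{\sqrt\kappa,\ \kappa,\ m\kappa,\ \kappa^2/m\big\},
\end{equation}
where $C_\infty$ depends on a weighted $L^2$ norm of $g$. These are the best global results we know of for non-identical oscillators, for which the free energy is not a Lyapunov functional. Both treat the coupling as a small perturbation of the noise.

Linear theory predicts a much larger stability range. It was worked out in \cite{SM} for $m=0$ and in \cite{ABS,GCR,KoS} for $m>0$. After linearization at $M$, the order parameter $r$ solves a Volterra equation with kernel $\frac\kappa2\Phi(t)e^{-\sigma t}\hat g(t)$, where
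\[
\Phi(t):=(1-e^{-t/m})\exp\big(m\sigma(1-e^{-t/m})\big),\qquad \hat g(t):=\int_\R e^{i\nu t}g(d\nu).
\]
Accordingly, we define
\begin{equation}\label{A-4}
\kappa_*:=2\Big(\int_0^\infty\Phi(t)W(t)\,dt\Big)^{-1},\qquad W(t):=\sup_{s\ge t}e^{-\sigma s}|\hat g(s)|.
\end{equation}
Since $\int_0^\infty\Phi e^{-\sigma t}dt=1/\sigma$, we have $\kappa_*\ge2\sigma$ for every $g$ and $m$. If
\begin{equation}\label{G}
t\mapsto e^{-\sigma t}\hat g(t)\quad\text{is real and non-increasing on }[0,\infty),
\end{equation}
then the Volterra kernel is non-negative with integral $\kappa/\kappa_*$, so that $\kappa_*$ is the threshold of linear stability. Condition \eqref{G} holds for centered Gaussian, Lorentzian, Laplace and Dirac distributions.

Without inertia and noise, Dietert \cite{Di} proved that $r\in L^2(0,\infty)$ for large data when $\kappa<2/\int_0^\infty|\hat g|$. Inertia is a real obstacle to such a statement: bifurcation expansions indicate that it makes the transition subcritical \cite{ABS,MSKOP,KoS}, and that an arbitrarily small inertia can do so if there is no noise \cite{BM}. Our main result gives a condition under which linear theory nevertheless governs the global dynamics.

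\begin{theorem}\label{T1}
There is a universal constant $c_0>0$ with the following property. Let $g$ be any probability measure on $\R$, let $\int|\omega-\nu|\,dF^{in}<\infty$, and suppose that
\begin{equation}\label{H}
m\kappa^2\min\big\{1,(\kappa/\sigma)^4\big\}\le c_0\,\sigma.
\end{equation}
\begin{itemize}
\item[(i)] If $\kappa<\kappa_*$, then
\[
d(t)\le Ce^{-\lambda t}d(0),\qquad t\ge0.
\]
If in addition $\|f^{in}\|_{H^n}<\infty$ for some integer $n\ge0$, then
\[
\|f(t)\|_{H^n}\le C_ne^{-\lambda t}\|f^{in}\|_{H^n},\qquad t\ge0.
\]
The positive constants $\lambda$, $C$, $C_n$ do not depend on the initial datum, and they depend on $g$ only through $\kappa_*$.
\item[(ii)] If $\kappa=\kappa_*$, then $d(t)\le C(1+t)^{-1/2}$, where $C$ also depends on $d(0)$.
\end{itemize}
\end{theorem}

Our second result shows that the threshold cannot be raised and that \eqref{H} cannot be removed.

\begin{theorem}\label{T2}
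The following assertions hold.
\begin{itemize}
\item[(i)] If \eqref{G} holds and $\kappa>\kappa_*$, then \eqref{KS} has a stationary solution with $r\ne0$ and $\int|\omega-\nu|\,dF<\infty$.
\item[(ii)] For every $c>4$, there are $m,\sigma,\kappa>0$ and a Lorentzian $g$ with $m\kappa^2\le c\sigma$ and $\kappa<\kappa_*$ for which such a stationary solution exists. Hence Theorem \ref{T1} is false for $c_0>4$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) If \eqref{G} holds and $m\kappa_*^2\le c_0\sigma$, then $M$ is globally attracting if and only if $\kappa\le\kappa_*$. The ratio $\kappa_*/\sigma$ can be arbitrarily large in this regime.

(2) Of the four requirements in \eqref{A-2}, the last two are dropped, the second is replaced by $\kappa\le\kappa_*$, and the first is weakened to \eqref{H}. No moment or density is required of $g$, and no regularity of $F^{in}$.

(3) The range of couplings also grows for large inertia. When $m\sigma\ge1$, condition \eqref{A-2} forces $\kappa/\sigma\lesssim(m\sigma)^{-1/2}$. Condition \eqref{A-3} forces $m\kappa^4\lesssim\sigma^3$, that is, $\kappa/\sigma\lesssim(m\sigma)^{-1/4}$. Theorem \ref{T1} allows $\kappa/\sigma\le c\,(m\sigma)^{-1/6}$. We do not claim that the exponent $1/6$ is optimal.
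\end{remark}

The proof treats $h=\kappa r$ as a prescribed input and bounds the response of the ensemble in $L^2$ in time, as in the input-output theory of feedback systems \cite{Za}. From Dietert \cite{Di} we borrow two ideas: the coupling between positive Fourier modes is skew-Hermitian, and an increasing weight in the dual frequency variable produces dissipation. The main new step is an inequality for the response whose quadratic term has the exact constant and whose quartic term is negative (Proposition \ref{P1}). If $\sigma=1$ and $\kappa\simeq\kappa_*$, the inertia-free dynamics gains $c\kappa^{-3}\|h\|_{L^4}^4$ over the linear bound, while inertia costs at most $Cm\kappa^{-1}\|h\|_{L^4}^4$. The comparison of these two terms is the origin of \eqref{H}.

The paper is arranged as follows. Section \ref{sec:2} collects basic facts on the equation driven by a given field. In Section \ref{sec:3}, we study the inertia-free Fourier hierarchy and obtain the quartic gain. Section \ref{sec:4} contains the two a priori estimates on the response. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{sec:5} and \ref{sec:6}, and Section \ref{sec:7} lists remaining questions. A lemma of a standard nature is proved in Appendix \ref{app}.

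\medskip

\noindent\textbf{Notation}:
\begin{enumerate}
\item $\|\cdot\|_p$ is the $L^p$ norm in time. Functions defined for $t\ge0$ are extended by zero, and $\tau_sh:=h(\cdot-s)$.
\item $e_k$ is the $k$-th unit sequence. Given $h=h(t)$ and a sequence $x=(x_k)$, we set
\[
(\cH x)_k:=\tfrac12\big(hx_{k-1}-\bar hx_{k+1}\big).
\]
This operator is skew-adjoint, with norm at most $|h|$, on $\ell^2(\Z)$. The same is true on $\ell^2(\{k\ge1\})$ with the convention $x_0=0$.
\item If $X$ depends on $\nu$ and takes values in a Hilbert space, then $\tn{X}^2:=\int\|X\|^2g(d\nu)$. Inner products are linear in the first argument.
\item $C$ and $c$ denote positive constants which may change from line to line. In Sections \ref{sec:3} and \ref{sec:4} they are universal.
\end{enumerate}

\section{Preliminaries}\label{sec:2}
In this section, we introduce the driven equation and record its Fourier representation and its loss of memory.

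The change of variables $(t,\omega,\nu)\mapsto(\sigma t,\omega/\sigma,\nu/\sigma)$ turns $(m,\kappa,\sigma,\kappa_*)$ into $(m\sigma,\kappa/\sigma,1,\kappa_*/\sigma)$ and preserves \eqref{G} and \eqref{H}. \emph{From now on, $\sigma=1$.} We also use the variable $y:=m(\omega-\nu)$, in which $M_\nu$ becomes
\[
\cM:=\frac{\gamma(y)}{2\pi},\qquad\gamma(y):=\frac{e^{-y^2/2m}}{\sqrt{2\pi m}}.
\]

\subsection{The driven equation}
A \emph{field} is a bounded measurable complex function $h(t)$. Given a field and $\nu\in\R$, consider the linear equation
\begin{equation}\label{B-1}
\partial_t\mu+\Big(\nu+\frac ym\Big)\partial_\theta\mu+\partial_y\Big[\Big(E-\frac ym\Big)\mu\Big]=\partial_y^2\mu,\qquad E:=\im(h(t)e^{-i\theta}).
\end{equation}
It is the forward equation of a diffusion on $\T\times\R$, and by a solution we mean the law of that diffusion. If $F$ solves \eqref{KS}, then $F_\nu$ solves \eqref{B-1} with $h=\kappa r$, and $|h|\le\kappa$. The characteristic functions
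\[
\phi_k(t,\xi):=\int e^{i(k\theta+\xi y)}\,d\mu(t),\qquad k\in\Z,\ \xi\in\R,
\]
satisfy $|\phi_k|\le1$, $\phi_{-k}(\xi)=\overline{\phi_k(-\xi)}$ and
\begin{equation}\label{B-2}
\partial_t\phi_k=ik\nu\phi_k+\frac{k-\xi}{m}\partial_\xi\phi_k-\xi^2\phi_k+\xi(\cH\phi)_k.
\end{equation}
The \emph{response} to $h$ is the order parameter of the ensemble started from equilibrium:
\[
r[h](t):=\int_\R\phi_1(t,0)\,g(d\nu),\qquad\text{where }\mu(0)=\cM\text{ for every }\nu.
\]

\begin{lemma}\label{L2.1}
Given $k$ and $\xi$, set $\eta(s):=1-e^{-s/m}$, $\xi_s:=\xi+(k-\xi)\eta(s)$ and
\begin{equation}\label{B-3}
\Gamma(s):=\int_0^s\xi_u^2\,du=k^2s+km(\xi-k)\eta(s)+\frac m2(\xi^2-\xi_s^2).
\end{equation}
Then we have
\begin{equation}\label{B-4}
\phi_k(t,\xi)=e^{ik\nu t-\Gamma(t)}\phi_k(0,\xi_t)+\int_0^t\xi_se^{ik\nu s-\Gamma(s)}(\cH\phi)_k(t-s,\xi_s)\,ds.
\end{equation}
Moreover, for $\xi=0$ and $k\ge1$,
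\begin{equation}\label{B-5}
\int_0^\infty\xi_se^{-\Gamma(s)}ds\le\frac2k\big(1+(mk^2)^{1/3}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $m\,\partial_s\xi_s=k-\xi_s$, the identity in \eqref{B-3} follows by differentiation, and \eqref{B-4} follows by integrating \eqref{B-2} along characteristics. For $\xi=0$ we have $\xi_s=k\eta=k\eta^2+km\eta\eta'$. Also $\Gamma\ge mk^2\eta^3/3$, because $m\eta'\le1$. Hence the integral in \eqref{B-5} is at most
\[
\frac1k\int_0^\infty\Gamma'e^{-\Gamma}ds+km\int_0^\infty xe^{-mk^2x^3/3}dx\le\frac1k+\frac2k(mk^2)^{1/3}.\qedhere
\]
\end{proof}

\subsection{Loss of memory}
For a signed measure on $\T\times\R$, let $\|\mu\|_*:=\int(1+|y|)\,d|\mu|$.

\begin{lemma}\label{L2.2}
Let $|h|\le\kappa$, and let $\mu,\mu'$ solve \eqref{B-1}. There are $C,\lambda_0>0$, depending only on $m$ and $\kappa$, such that the following hold for $t\ge t_0\ge0$.
\begin{itemize}
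\item[(i)] $\|\mu(t)-\mu'(t)\|_*\le Ce^{-\lambda_0(t-t_0)}\|\mu(t_0)-\mu'(t_0)\|_*$.
\item[(ii)] $\|\mu(t)-\cM\|_*\le Ce^{-\lambda_0(t-t_0)}\|\mu(t_0)-\cM\|_*+C\int_{t_0}^te^{-\lambda_0(t-s)}|h(s)|\,ds$.
\item[(iii)] If $f:=(\mu-\cM)/\sqrt{\cM}$ belongs to $H^n(\T\times\R)$ at $t=0$, then it is bounded in $H^n$ on bounded time intervals. If also $|h(t)|\le Ke^{-\lambda t}$ with $0<\lambda<\lambda_0$, then
\[
\|f(t)\|_{H^n}\le C_{n,\lambda}\,e^{-\lambda t}\big(\|f(0)\|_{H^n}+K\big).
\]
These bounds are uniform in $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

By (iii), the solution starting from $\cM$ is smooth and rapidly decaying in $y$. This justifies the energy computations in Section \ref{sec:4}.

\section{The inertia-free hierarchy}\label{sec:3}
In this section, $h$ is a compactly supported field, and we study the system
\begin{equation}\label{C-1}
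\frac1k\dot Z_k+(k-i\nu)Z_k=(\cH Z)_k+b_k,\qquad k\ge1,\quad t\in\R,
\end{equation}
in the space $\cX:=L^2(\R;\ell^2(\{k\ge1\}))$. With the source $\frac12he_1$, it describes the Fourier coefficients of the noisy Kuramoto model without inertia, driven by $h$.

The operators $X\mapsto(e^{-(k-1)s}\tau_{s/k}X_k)_{k\ge1}$ form a strongly continuous contraction semigroup on $\cX$, and $\cH$ is bounded and skew-adjoint. Hence
\[
(\mathcal GX)_k:=-\frac1k\dot X_k-(k-1)X_k+(\cH X)_k
\]
generates a contraction semigroup $U(s)$ on $\cX$, which does not depend on $\nu$. System \eqref{C-1} reads $(1-i\nu-\mathcal G)Z=(b_k)$. Its unique solution in $\cX$ is therefore obtained by applying
\begin{equation}\label{C-2}
\cR_\nu:=\int_0^\infty e^{(i\nu-1)s}U(s)\,ds,\qquad\|\cR_\nu\|\le1,
\end{equation}
to the source.

\subsection{Estimates averaged over the natural frequency}

\begin{lemma}\label{L3.1}
Let $\beta:=\int_0^\infty e^{-s}|\hat g(s)|\,ds$, let $b$ be a compactly supported field, and let $Z=\cR_\nu(be_1)$ or $Z=\cR_\nu^*(be_1)$. Then, for every measurable $\zeta$ with $|\zeta|\le1$,
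\[
\tn{hZ}\le C\beta^{1/2}\|h\|_4\|b\|_4,\qquad\Big\|\int\zeta(\nu)Z_2\,g(d\nu)\Big\|_2\le C\beta\|h\|_4\|b\|_4.
\]
\end{lemma}

\begin{proof}
Time reversal turns the adjoint system into \eqref{C-1} with $(-h(-\cdot),-\nu)$ in place of $(h,\nu)$, and this does not change $\beta$. So we may take $Z=\cR_\nu(be_1)$.

\smallskip
\noindent$\bullet$ (First estimate): We set
\[
\cE(t):=\int\sum_k\frac{|Z_k|^2}{k}\,dg,\qquad\cD(t):=\int\sum_kk|Z_k|^2dg,\qquad N(t)^2:=\int\sum_k|Z_k|^2dg,
\]
so that $N^4\le\cE\cD$. Since $\cH$ is skew-adjoint, \eqref{C-1} gives
\[
\cE(t)+2\int_{-\infty}^t\cD=2\re\int_{-\infty}^t\bar b\,\Big(\int Z_1\,dg\Big).
\]
By \eqref{C-2}, $\int Z\,dg=\int_0^\infty e^{-s}\hat g(s)U(s)(be_1)\,ds$. Thus the right-hand side is at most $2\beta\|b\|_2^2$.

Suppose first that $b$ is supported in $[j,j+1]$, $j\in\Z$. Then $\cE=0$ for $t\le j$, and $\cE'=-2\cD\le-2\cE$ for $t\ge j+1$. Hence, for integers $l\ge j$,
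\[
\sup_{t\ge l}\cE+\int_l^\infty\cD\le C\beta e^{-2(l-j)}\|b\|_2^2,\qquad\text{and so}\qquad\|N\|_{L^4(l,l+1)}\le C\beta^{1/2}e^{-(l-j)}\|b\|_4.
\]
For general $b$, linearity in $b$ yields
\[
\|N\|_{L^4(l,l+1)}\le C\beta^{1/2}\sum_{j\le l}e^{-(l-j)}\|b\|_{L^4(j,j+1)}.
\]
Young's inequality in $\ell^4$ gives $\|N\|_4\le C\beta^{1/2}\|b\|_4$, and we conclude by $\tn{hZ}\le\|h\|_4\|N\|_4$.

\smallskip
\noindent$\bullet$ (Second estimate): We take the Fourier transform in time of \eqref{C-1} for $k=2$, with dual variable $p$. It shows that $Z_2$ is obtained from $(\cH Z)_2$ by the multiplier $(2+i(p/2-\nu))^{-1}$. For every $p$,
\[
\int\frac{g(d\nu)}{4+(p/2-\nu)^2}=\frac12\re\int_0^\infty e^{-2s-ips/2}\hat g(s)\,ds\le\frac\beta2.
\]
The Cauchy-Schwarz inequality in $\nu$ and Plancherel's theorem now give $\|\int\zeta Z_2\,dg\|_2^2\le\frac\beta2\tn{hZ}^2$.
\end{proof}

\subsection{The quartic gain}
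The next lemma expresses that $he_1$ cannot be close to an eigenvector of $U(s)$ for all small $s$, because $\cH$ creates a second mode of size $h^2$.

\begin{lemma}\label{L3.2}
Let $\Lambda\ge2$, and let $h$ be supported in $[0,T]$ with $|h|\le\Lambda$. Set
\begin{equation}\label{C-3}
\rho:=\frac1{4\Lambda},\qquad\cQ[h]:=\frac{\|h\|_4^4}{\Lambda^2}+\int_{T-\rho}^T|h|^2dt.
\end{equation}
There is $\rho_0\in[0,\rho]$ such that, for every $X'\in\cX$ with $\|X'\|\le\|h\|_2$, the non-negative function $\Delta(s):=\|h\|_2^2-|\langle U(s)(he_1),X'\rangle|$ satisfies
\[
\Delta(s)+\Delta(s+\rho_0)\ge c\,\cQ[h]\qquad\text{for all }s\ge0.
\]
\end{lemma}

\begin{proof}
Let $X(s):=U(s)(he_1)$ and
\[
\delta:=\max_{0\le s\le\rho}\ \min_{|\alpha|=1}\|X(s)-\alpha he_1\|.
\]
Let $\rho_0$ be a point where the maximum is attained, and let $\alpha(s)$ be a minimizer for each $s\in[0,\rho]$. Then $X_1(s)-\alpha(s)h$, $X_2(s)$ and $X_3(s)$ have $L^2$ norm at most $\delta$.

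\smallskip
\noindent$\bullet$ (Step A: the first mode): Duhamel's formula gives
\[
X_1(s)=\tau_sh-\frac12\int_0^s\tau_{s-s'}\big(\bar hX_2(s')\big)\,ds'.
\]
Hence
\begin{equation}\label{C-4}
\|\tau_sh-\alpha(s)h\|_2\le2\delta,\qquad0\le s\le\rho.
\end{equation}
Taking $s=\rho$ and restricting to $t>T$, we find $\int_{T-\rho}^T|h|^2\le4\delta^2$.

\smallskip
\noindent$\bullet$ (Step B: the second mode): With $p:=(\rho-s)/2$, we have
\[
X_2(\rho)=\frac12\int_0^\rho e^{-(\rho-s)}\tau_p\big(hX_1(s)-\bar hX_3(s)\big)\,ds.
\]
Since $\tau_\rho=\tau_s\tau_p\tau_p$, \eqref{C-4} implies $|\alpha(\rho)-\alpha(s)\alpha(p)^2|\,\|h\|_2\le8\delta$. Together with \eqref{C-4} and $|h|\le\Lambda$, this gives
\begin{align*}
\|\tau_p(hX_1(s)-\bar hX_3(s))-\alpha(s)(\tau_ph)^2\|_2&\le2\Lambda\delta,\\
\|\alpha(s)(\tau_ph)^2-\alpha(s)\alpha(p)^2h^2\|_2&\le4\Lambda\delta,\\
\|\alpha(s)\alpha(p)^2h^2-\alpha(\rho)h^2\|_2&\le8\Lambda\delta.
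\end{align*}
Therefore $\frac12(1-e^{-\rho})(\|h\|_4^2-14\Lambda\delta)\le\|X_2(\rho)\|_2\le\delta$. As $1-e^{-\rho}\ge\rho/2$, we obtain $\|h\|_4^2\le30\Lambda\delta$. With Step A, this shows that $\cQ[h]\le C\delta^2$.

\smallskip
\noindent$\bullet$ (Step C: conclusion): Let $V:=U(s)^*X'$. The vectors $V$, $he_1$ and $X(\rho_0)$ have norm at most $\|h\|_2$, so
\[
\min_{|\alpha|=1}\|he_1-\alpha V\|^2\le2\Delta(s),\qquad\min_{|\alpha|=1}\|X(\rho_0)-\alpha V\|^2\le2\Delta(s+\rho_0).
\]
By the triangle inequality, $\delta^2\le4(\Delta(s)+\Delta(s+\rho_0))$.
\end{proof}

\section{A priori estimates on the response}\label{sec:4}
In this section, we prove two bounds on $r[h]$. Throughout, $h$ is a field supported in $[0,T]$, and $\mu$ solves \eqref{B-1} with $\mu(0)=\cM$.

\begin{proposition}\label{P1}
There are universal constants $c_1,c>0$ such that, if $2\le\Lambda\le\kappa_*$, $m\Lambda^2\le c_1$ and $|h|\le\Lambda$, then
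\[
\re\int_0^T\bar h\,r[h]\,dt\le\frac1\Lambda\Big(\|h\|_2^2-c\,\cQ[h]\Big),
\]
where $\cQ[h]$ is defined in \eqref{C-3}.
\end{proposition}

\begin{proposition}\label{P2}
There are universal constants $\kappa_1,C_1>0$ such that, for every $m>0$, every $g$ and $|h|\le\kappa_1$,
\[
\|r[h]\|_{L^2(0,T)}\le C_1(1+m^{1/6})\|h\|_2.
\]
\end{proposition}

\subsection{Decomposition into slow and fast parts}
In this subsection and the next, we work under the assumptions of Proposition \ref{P1} with $c_1\le1$. In particular, $m\le1/4$.

We write $\mu=u\cM$ and $u_k:=\frac1{2\pi}\int e^{ik\theta}u\,d\theta\in L^2_\gamma:=L^2(\gamma\,dy)$. For $v\in L^2_\gamma$, let $\hat v(\xi):=\int e^{i\xi y}v\gamma\,dy$, so that $\phi_k=\hat u_k$. Let $\partial_y^*:=y/m-\partial_y$ be the adjoint of $\partial_y$ in $L^2_\gamma$. Equation \eqref{B-1} becomes
\[
\partial_tu_k=L_ku_k-i\partial_y^*(\cH u)_k,\qquad L_k:=ik\Big(\nu+\frac ym\Big)-\partial_y^*\partial_y,\qquad u(0)=e_0.
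\]
The part of $u_1$ that is linear in $h$ solves $\partial_t\ell=L_1\ell-\frac{iy}{2m}h$ with $\ell(0)=0$. It is explicit. Indeed,
\[
\varphi(s,y):=\exp\big(-s+m\eta+m\eta^2/2+i\eta y\big),\qquad\eta=\eta(s),
\]
solves $\partial_s\varphi=(L_1-i\nu)\varphi$ with $\varphi(0)=1$, and hence
\begin{equation}\label{D-1}
\ell(t)=\frac12\int_0^te^{i\nu s}G(s)h(t-s)\,ds,\qquad G:=-\partial_s\varphi=\Big(\eta^2-\frac{iy}{m}e^{-s/m}\Big)\varphi.
\end{equation}
A Gaussian integration gives
\[
\hat G(s,\xi)=\big(1+(\xi-1)e^{-s/m}\big)e^{-s-m\xi^2/2-m(\xi-1)\eta}.
\]
Since $\|y\|_{L^2_\gamma}=\sqrt m$, we have
\[
\|G(s)-\hat G(s,1)\|_{L^2_\gamma}\le C\Big(\frac{e^{-s/m}}{\sqrt m}+\sqrt m\,e^{-s}\Big),\qquad|\hat G(s,2)-\hat G(s,1)|\le C(e^{-s/m}+me^{-s}).
\]
Consequently,
\begin{equation}\label{D-2}
\int_0^\infty\|G(s)-\hat G(s,1)\|_{L^2_\gamma}\,ds\le C\sqrt m,\qquad\int_0^\infty|\hat G(s,2)-\hat G(s,1)|\,ds\le Cm.
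\end{equation}
We define the nonlinear part $v$ by $u=e_0+\ell e_1+\bar\ell e_{-1}+v$. It solves
\begin{equation}\label{D-3}
\partial_tv_k=L_kv_k-i\partial_y^*S_k,\qquad v_k(0)=0,\qquad S:=\cH(u-e_0).
\end{equation}
Below, $\|\cdot\|$ is the norm of $L^2(\R;L^2_\gamma)$, and $\tn{S}^2=\int\sum_{k\in\Z}\|S_k\|^2dg$. This quantity is finite by Lemma \ref{L2.2} (iii), since $h$ has compact support. We omit the time variable in $\hat v_k(t,\xi)$.

\begin{lemma}\label{L4.1}
For every $k\ge0$, the following estimates hold.
\begin{itemize}
\item[(i)] $\|v_k-\hat v_k(k)\|\le C\sqrt m\,\|S_k\|$.
\item[(ii)] $\|\hat v_k(k\pm1)-\hat v_k(k)\|_2\le Cm\|S_k\|$.
\item[(iii)] $\|e^{m\xi^2/2}\hat v_k(\xi)-e^{m/2}\hat v_k(1)\|_2\le Cm(1-\xi)\|S_k\|$ for $0\le\xi\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v_k=a_k+v_k^\perp$ with $a_k:=\int v_k\gamma\,dy$. The energy identity for \eqref{D-3} gives $\|\partial_yv_k\|\le\|S_k\|$. By the Gaussian Poincar\'e inequality,
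\begin{equation}\label{D-4}
\|v_k^\perp\|\le\sqrt m\,\|S_k\|.
\end{equation}
We have $a_0=0$. Moreover, $\hat v_k$ is given by \eqref{B-4} with zero initial datum and with $\hat S_k$ in place of $(\cH\phi)_k$. For $k\ge1$ and $x:=\sqrt m\,k$, \eqref{B-5} therefore gives
\begin{equation}\label{D-5}
\min\{1,x\}\,\|a_k\|_2\le2\sqrt m\,\min\{1,x\}\frac{1+x^{2/3}}{x}\|S_k\|\le4\sqrt m\,\|S_k\|.
\end{equation}
Note that $\hat v_k(\xi)=e^{-m\xi^2/2}a_k+\widehat{v_k^\perp}(\xi)$. Then (i) follows from \eqref{D-4}, \eqref{D-5} and $1-e^{-x^2/2}\le\min\{1,x\}$. For (ii), we use in addition
\[
|e^{-m(k\pm1)^2/2}-e^{-mk^2/2}|\le2\sqrt m\min\{1,x\}\quad(k\ge1),\qquad\|e^{\pm iy}-1\|_{L^2_\gamma}\le\sqrt m.
\]
In (iii), the contribution of $a_k$ cancels. We conclude by \eqref{D-4} and the bound $\|\partial_\xi e^{m\xi^2/2+i\xi y}\|_{L^2_\gamma}\le C\sqrt m$ on $[0,1]$.
\end{proof}

As slow variables, we take
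\[
w_k(t):=\phi_k(t,k),\qquad k\ge1.
\]
These are the Fourier coefficients of the law of $\theta+y$, the usual variable in small-mass limits. Formula \eqref{B-4} with $\xi=k$ reads
\begin{equation}\label{D-6}
w_k(t)=k\int_0^te^{(ik\nu-k^2)s}(\cH\phi)_k(t-s,k)\,ds.
\end{equation}
In particular, $\|w_k\|_2\le\|(\cH u)_k\|/k$, so $w\in\cX$. Also, $\frac1k\dot w_k+(k-i\nu)w_k=(\cH\phi)_k(t,k)$. We compare the right-hand side with $(\cH w)_k$, using $\phi_0(t,1)=e^{-m/2}+\hat v_0(1)$ and $\hat v_0(0)=0$. This gives
\begin{equation}\label{D-7}
w=\cR_\nu\Big(\frac12e^{-m/2}he_1+R+R'e_2\Big),
\end{equation}
where
\begin{align*}
R_k&:=\frac h2\big(\hat v_{k-1}(k)-\hat v_{k-1}(k-1)\big)-\frac{\bar h}2\big(\hat v_{k+1}(k)-\hat v_{k+1}(k+1)\big),\\
R'(t)&:=\frac{h(t)}4\int_0^te^{i\nu s}\big(\hat G(s,2)-\hat G(s,1)\big)h(t-s)\,ds.
\end{align*}
Since $\Phi\ge1-e^{-s/m}$ and $W\le1$, the constant $\beta$ in Lemma \ref{L3.1} satisfies
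\begin{equation}\label{D-8}
\beta\le\int_0^\infty W\,ds\le\frac2{\kappa_*}+m\le\frac3\Lambda.
\end{equation}

\begin{lemma}\label{L4.2}
Let $Y:=\Lambda^{-1/2}\|h\|_4^2$. If $c_1$ is small enough, then $\tn{S}\le CY$.
\end{lemma}

\begin{proof}
We have $u_0-1=v_0$, $u_{-k}=\bar u_k$ and
\[
u_k=w_k+\big(v_k-\hat v_k(k)\big)+\mathbf 1_{\{k=1\}}\big(\ell-\hat\ell(1)\big),\qquad k\ge1.
\]
By Lemma \ref{L4.1} (i), \eqref{D-1} and \eqref{D-2},
\[
\tn{S}\le\tn{h(u-e_0)}\le C\big(\tn{hw}+\sqrt m\,\Lambda\tn{S}+\sqrt m\,\|h\|_4^2\big).
\]
Lemma \ref{L4.1} (ii) and \eqref{D-2} give $\tn{R}\le Cm\Lambda\tn{S}$ and $\tn{R'}\le Cm\|h\|_4^2$. We apply Lemma \ref{L3.1} and \eqref{D-8} to the first term of \eqref{D-7}, and $\|\cR_\nu\|\le1$ to the other two, to get
\[
\tn{hw}\le C\big(Y+m\Lambda^2\tn{S}+m\Lambda\|h\|_4^2\big).
\]
Since $m\Lambda^2\le c_1\le1$, these estimates yield $\tn{S}\le CY+C\sqrt{c_1}\,\tn{S}$. The last term is absorbed for small $c_1$.
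\end{proof}

\subsection{Proof of Proposition \ref{P1}}
The function $\Phi=\eta e^{m\eta}$ increases from $0$ to $e^m\le2$. We approximate $z(t):=\phi_1(t,0)$ by a superposition of delayed copies of $w_1$:
\[
\tilde z(t):=e^{m/2}\int_0^\infty\Phi'(a)e^{(i\nu-1)a}w_1(t-a)\,da.
\]
It is chosen so that $z$ and $\tilde z$ have exactly the same linear part. For $a\ge0$, set $h_a:=h(\cdot+a)$ and $Z^a:=\cR_\nu^*(h_ae_1)$. By \eqref{D-7} and \eqref{C-2},
\[
\int\bar h\,r[h]\,dt=\cI_1+\cI_2+\cI_3+\cI_4,
\]
where
\begin{align*}
\cI_1&:=\frac12\int_0^\infty\!\!\int_0^\infty\Phi'(a)e^{-(s+a)}\hat g(s+a)\langle U(s)(he_1),h_ae_1\rangle\,ds\,da,\\
\cI_2&:=e^{m/2}\int_0^\infty\Phi'(a)e^{-a}\int e^{i\nu a}\langle R,Z^a\rangle\,dg\,da,\\
\cI_3&:=e^{m/2}\int_0^\infty\Phi'(a)e^{-a}\int e^{i\nu a}\langle R'e_2,Z^a\rangle\,dg\,da,\\
\cI_4&:=\iint\bar h\,(z-\tilde z)\,dt\,dg.
\end{align*}

\noindent$\bullet$ (Estimate of $\cI_1$): Let $\Delta_a$ be the function in Lemma \ref{L3.2} for $X'=h_ae_1$. Since $\iint\Phi'(a)W(s+a)\,ds\,da=\int\Phi W=2/\kappa_*$, we have
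\[
|\cI_1|\le\frac{\|h\|_2^2}{\kappa_*}-\frac12\int_0^\infty\Phi'(a)\int_0^\infty W(s+a)\Delta_a(s)\,ds\,da.
\]
We claim that
\begin{equation}\label{D-9}
|\cI_1|\le\frac1\Lambda\big(\|h\|_2^2-c\,\cQ[h]\big).
\end{equation}
If $\kappa_*\ge2\Lambda$, this follows from $\Delta_a\ge0$ and $\cQ[h]\le2\|h\|_2^2$. Let $\Lambda\le\kappa_*<2\Lambda$. Since $W$ is non-increasing, Lemma \ref{L3.2} gives
\begin{align*}
\int_0^\infty W(s+a)\Delta_a(s)\,ds&\ge\frac12\int_0^\infty W(s+a+\rho_0)\big(\Delta_a(s)+\Delta_a(s+\rho_0)\big)\,ds\\
&\ge c\,\cQ[h]\Big(\int_a^\infty W\,ds-\rho\Big).
\end{align*}
Integrated against $\Phi'(a)\,da$, the last bracket becomes $2/\kappa_*-e^m\rho\ge1/(2\Lambda)$. This proves \eqref{D-9}.

\smallskip
\noindent$\bullet$ (Estimate of $\cI_2$): We move the factors $h$ and $\bar h$ in $R$ onto $Z^a$. Lemmas \ref{L4.1} (ii), \ref{L4.2} and \ref{L3.1}, together with \eqref{D-8}, give
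\[
|\cI_2|\le Cm\tn{S}\,\sup_a\tn{hZ^a}\le CmY^2.
\]

\noindent$\bullet$ (Estimate of $\cI_3$): The term $R'$ depends on $\nu$ only through the factor $e^{i\nu s}$. Hence \eqref{D-2}, the second estimate of Lemma \ref{L3.1} and \eqref{D-8} give
\[
|\cI_3|\le Cm\|h\|_4^2\,\sup_{a,s}\Big\|\int e^{-i\nu(a+s)}Z_2^a\,dg\Big\|_2\le\frac{Cm}{\Lambda}\|h\|_4^4=CmY^2.
\]

\noindent$\bullet$ (Estimate of $\cI_4$): By \eqref{B-3}, \eqref{B-4} and \eqref{D-6},
\[
(z-\tilde z)(t)=\int_0^t\Phi(s)e^{(i\nu-1)s}\Big[e^{m\xi^2/2}(\cH\phi)_1(t-s,\xi)\Big]_{\xi=1}^{\xi=\eta(s)}ds.
\]
Here
\[
e^{m\xi^2/2}(\cH\phi)_1=\frac h2+\frac12e^{m\xi^2/2}\big(h\hat v_0(\xi)-\bar h\hat v_2(\xi)\big),
\]
and the term $h/2$ cancels in the bracket. Since $1-\eta(s)=e^{-s/m}$, Lemmas \ref{L4.1} (iii) and \ref{L4.2} yield
\[
|\cI_4|\le Cm^2\|h\|_4^2\,\tn{S}\le Cm^2\Lambda^{1/2}Y^2\le CmY^2.
\]

Finally, $mY^2\le c_1\Lambda^{-1}\cQ[h]$. Thus, for small $c_1$, the terms $\cI_2,\cI_3,\cI_4$ are absorbed by the negative term in \eqref{D-9}. \qed

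\subsection{Proof of Proposition \ref{P2}}
It is enough to prove the bound for $\phi_1(\cdot,0)$, uniformly in $\nu$. By \eqref{B-4}, \eqref{B-5} and $|\phi_k|\le1$, we have $\|\phi_1(\cdot,0)\|_2\le2(1+m^{1/3})\|h\|_2$. So we may assume that $\varepsilon:=m^{-1/2}$ is smaller than any given universal constant.

We take $\varepsilon t$, $\xi/\varepsilon$ and $\nu/\varepsilon$ as new variables and keep the old names. This does not affect the desired inequality, and \eqref{B-2} becomes
\begin{equation}\label{D-10}
\partial_t\phi_k=ik\nu\phi_k+(k-\varepsilon\xi)\partial_\xi\phi_k-\varepsilon\xi^2\phi_k+\xi(\cH\phi)_k,\qquad\phi|_{t=0}=\chi e_0,
\end{equation}
where $\chi(\xi):=e^{-\xi^2/2}$. In this proof, we write
\[
\|\phi\|^2:=\sum_{k\in\Z}\int|\phi_k|^2d\xi,\qquad\cD[\phi]:=\sum_{k\in\Z}\int(1+\xi^2)|\phi_k|^2d\xi,
\]
and we set $\cN:=\sum_{k\ge1}|\phi_k|^2$ and $Q(t):=\int\chi\cN\,d\xi$.

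\smallskip
\noindent$\bullet$ (Step A: flux of the positive modes): By the skew-adjointness of $\cH$,
\[
\partial_t\cN=\sum_{k\ge1}(k-\varepsilon\xi)\partial_\xi|\phi_k|^2-2\varepsilon\xi^2\cN+\xi\re(h\phi_0\bar\phi_1).
\]
We integrate this against the bounded increasing weight $a(\xi):=\mathbf 1_{\{\xi>0\}}+\int_{-\infty}^\xi\chi$. Since $(\xi a)'$ is bounded, $A(t):=\int a\,\cN\,d\xi$ satisfies
\begin{equation}\label{D-11}
A'+Q+|\phi_1(t,0)|^2\le C\varepsilon\int\cN\,d\xi+C|h|\,\|\phi_0\|_{L^2_\xi}\|\xi\phi_1\|_{L^2_\xi}.
\end{equation}

\noindent$\bullet$ (Step B: a uniform $L^2$ bound): From \eqref{D-10},
\[
\frac d{dt}\|\phi\|^2=\varepsilon\sum_{k\in\Z}\int(1-2\xi^2)|\phi_k|^2d\xi.
\]
Since $2-\xi^2\le2\chi$ and $|\phi_0|\le1$, it follows that $\frac d{dt}\|\phi\|^2+\varepsilon\cD[\phi]\le4\varepsilon Q+C\varepsilon$. The right-hand side of \eqref{D-11} is at most $C(\varepsilon+\kappa_1)\cD[\phi]$. For small $\varepsilon$ and $\kappa_1$, we obtain
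\[
\frac d{dt}\big(\|\phi\|^2+4\varepsilon A\big)+\frac\varepsilon2\cD[\phi]\le C\varepsilon.
\]
As $0\le A\le C\|\phi\|^2\le C\cD[\phi]$, this gives $\sup_t\|\phi(t)\|\le C$.

\smallskip
\noindent$\bullet$ (Step C: dissipation of the perturbation): The difference $\tilde\phi:=\phi-\chi e_0$ solves \eqref{D-10} with zero initial datum and the additional source $\xi\chi\,\cH e_0$. With $D:=\cD[\tilde\phi]$, the computation of Step B gives
\begin{equation}\label{D-12}
\frac d{dt}\|\tilde\phi\|^2+\varepsilon D\le4\varepsilon Q+2\varepsilon\int\chi|\tilde\phi_0|^2d\xi+C|h|\sqrt Q.
\end{equation}
For $k=0$, integration along the characteristics $\xi e^{-\varepsilon s}$ yields
\[
\int_0^T|\tilde\phi_0(t,\xi)|\,dt\le\frac1{2\varepsilon}\int_0^T|h(t)|\int_{|\xi'|\le|\xi|}|\phi_1(t,\xi')|\,d\xi'dt.
\]
We use $|\tilde\phi_0|\le2$ and $\int_{|\xi|\ge|\xi'|}\chi\,d\xi\le C\chi(\xi')$ to deduce
\begin{equation}\label{D-13}
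\varepsilon\int_0^T\!\!\int\chi|\tilde\phi_0|^2d\xi\,dt\le C\int_0^T|h|\sqrt Q\,dt.
\end{equation}

\noindent$\bullet$ (Step D: conclusion): We may assume $h\neq0$. Let $\mathbf Q$, $\mathbf D$ and $\mathbf Z$ be the integrals over $(0,T)$ of $Q$, $D$ and $|\phi_1(t,0)|^2$, each divided by $\|h\|_2^2$. By \eqref{D-11}, Step B, \eqref{D-12} and \eqref{D-13},
\[
\mathbf Q+\mathbf Z\le C\big(\varepsilon\mathbf D+\mathbf D^{1/2}\big),\qquad\mathbf D\le4\mathbf Q+C\varepsilon^{-1}\mathbf Q^{1/2}.
\]
Hence $\mathbf Q\le C(\varepsilon\mathbf Q+\mathbf Q^{1/2}+\varepsilon^{-1/2}\mathbf Q^{1/4})$, and so $\mathbf Q\le C\varepsilon^{-2/3}$ for small $\varepsilon$. It follows that $\mathbf D\le C\varepsilon^{-4/3}$ and $\mathbf Z\le C\varepsilon^{-2/3}=Cm^{1/3}$. \qed

\section{Global stability: Proof of Theorem \ref{T1}}\label{sec:5}
In this section, we apply the estimates of Section \ref{sec:4} to the self-consistent field $h=\kappa r$. Constants may now depend on $m$, $\kappa$ and $\kappa_*$.

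Note that $|h|\le\kappa\min\{1,d\}$, and that $d(t)$ is comparable to $\int\|F_\nu(t)-\cM\|_*\,dg$. By Lemma \ref{L2.2} (ii),
\begin{equation}\label{E-1}
d(t)\le Ce^{-\lambda_0(t-t_0)}d(t_0)+C\int_{t_0}^te^{-\lambda_0(t-s)}|h(s)|\,ds,\qquad t\ge t_0.
\end{equation}
For $0\le t_0<T$, set $\tilde h:=h(t_0+\cdot)\mathbf 1_{[0,T-t_0]}$. Lemma \ref{L2.2} (i) gives
\[
|r(t)-r[\tilde h](t-t_0)|\le Ce^{-\lambda_0(t-t_0)}d(t_0),\qquad t_0\le t\le T.
\]
Since $|h|^2=\kappa\bar hr$, we obtain
\begin{equation}\label{E-2}
\frac1\kappa\|\tilde h\|_2^2\le\re\int\overline{\tilde h}\,r[\tilde h]\,dt+Cd(t_0)\int_{t_0}^Te^{-\lambda_0(t-t_0)}|h(t)|\,dt.
\end{equation}

\subsection{Choice of $c_0$}\label{sec:5.1}
We set
\[
\kappa_0:=\min\Big\{1,\kappa_1,\frac1{4C_1}\Big\},\qquad c_0:=\min\Big\{\frac1{(4C_1)^6},\frac{c_1\kappa_0^6}4\Big\},
\]
and define a number $\Lambda\ge\kappa$ as follows.

\smallskip
\noindent$\bullet$ (Case A: $\kappa\le\kappa_0$): Here \eqref{H} reads $m\kappa^6\le c_0$, so $\kappa C_1(1+m^{1/6})\le1/2$. We put $\Lambda:=2\kappa$ and use Proposition \ref{P2}.

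\smallskip
\noindent$\bullet$ (Case B: $\kappa_0<\kappa\le\kappa_*$): We put $\Lambda:=\min\{\kappa_*,2\max\{1,\kappa\}\}$. Then $2\le\Lambda\le2\kappa/\kappa_0$, and \eqref{H} gives $m\Lambda^2\le4c_0\kappa_0^{-6}\le c_1$. Thus Proposition \ref{P1} applies.

\smallskip
In both cases, we have
\begin{equation}\label{E-3}
\re\int\overline{\tilde h}\,r[\tilde h]\,dt\le\frac1\Lambda\|\tilde h\|_2^2,
\end{equation}
and $\Lambda>\kappa$ unless $\kappa=\kappa_*$.

\subsection{Subcritical coupling}
Let $\kappa<\kappa_*$. By \eqref{E-2}, \eqref{E-3} and the Cauchy-Schwarz inequality, $\|h\|_{L^2(t_0,T)}\le Cd(t_0)$ for all $T$. Then \eqref{E-1} gives
\[
\sup_{t\ge t_0}d(t)^2+\int_{t_0}^\infty d(t)^2dt\le Cd(t_0)^2\qquad\text{for every }t_0\ge0.
\]
We conclude as in Datko's theorem \cite{Da}. For $T_1>0$,
\[
T_1\,d(t_0+T_1)^2\le C\int_{t_0}^{t_0+T_1}d(t)^2dt\le Cd(t_0)^2.
\]
Thus $d(t_0+T_1)\le d(t_0)/2$ for a fixed large $T_1$ and all $t_0$. Iteration gives $d(t)\le Ce^{-\lambda t}d(0)$ for some $\lambda\in(0,\lambda_0)$.

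In particular, $|h(t)|\le Cd(0)e^{-\lambda t}$, and Lemma \ref{L2.2} (iii) yields
\[
\|f_\nu(t)\|_{H^n(\T\times\R)}\le C_ne^{-\lambda t}\big(\|f_\nu^{in}\|_{H^n(\T\times\R)}+d(0)\big)\qquad\text{for $g$-a.e. }\nu.
\]
We square this, integrate against $g$, and use $d(0)\le C\|f^{in}\|_{H^0}$. This proves (i).

\subsection{Critical coupling}
Let $\kappa=\kappa_*$. Then we are in Case B with $\Lambda=\kappa$, and we allow constants to depend on $d(0)$. Consider the bounded continuous function
\[
q(t):=d(0)^4e^{-\lambda_0t}+\int_0^\infty e^{-\lambda_0|t-s|}|h(s)|^4ds.
\]
By \eqref{E-1} and H\"older's inequality, both $d(t_0)$ and the last integral in \eqref{E-2} are at most $Cq(t_0)^{1/4}$. We insert Proposition \ref{P1} into \eqref{E-2}. The quadratic terms cancel, and we are left with
\begin{equation}\label{E-4}
\int_{t_0}^T|h|^4dt+\int_{T-\rho}^T|h|^2dt\le Cq(t_0)^{1/2},\qquad T\ge t_0+\rho.
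\end{equation}
Hence $J(t):=\int_t^\infty q$ satisfies
\[
J(t)\le C\Big(q(t)+\int_t^\infty|h|^4\Big)\le Cq(t)^{1/2}=C\big(-J'(t)\big)^{1/2},
\]
which implies $J(t)\le C/t$. Given $T\ge2\rho$, we can therefore find $t_0\in[T/4,T/2]$ with $q(t_0)\le C/T^2$. For this $t_0$, \eqref{E-4} gives $\int_{T-\rho}^T|h|^2\le C/T$. Inserting this into \eqref{E-1}, started at time $0$, we obtain $d(t)\le C(1+t)^{-1/2}$. This proves (ii). \qed

\section{Partially synchronized states: Proof of Theorem \ref{T2}}\label{sec:6}
In this section, we construct stationary solutions from constant fields. The expansion used below is known at a formal level \cite{ABS,MSKOP,KoS}, and the constant $4$ agrees with the small-mass computation in \cite{MSKOP}. We include a proof with control of the remainder.

Assume \eqref{G}, and let $h\ge0$ be constant. By Lemma \ref{L2.2} (i) and (ii), the solution of \eqref{B-1} starting from $\cM$ converges in $\|\cdot\|_*$ to a stationary solution $\pi_{h,\nu}$. The convergence and the first moment are uniform in $\nu$ and locally uniform in $h$. Hence
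\[
r_\infty(h):=\iint e^{i\theta}d\pi_{h,\nu}\,g(d\nu)
\]
is continuous in $h$. It is real, because $g$ is even and \eqref{B-1} is invariant under $(\theta,y,\nu)\mapsto-(\theta,y,\nu)$. If $h>0$ and $h=\kappa r_\infty(h)$, then $\pi_{h,\nu}\,g(d\nu)$ is a stationary solution of \eqref{KS} with $r\ne0$.

Let $\phi_k$ be the characteristic functions of $\pi_{h,\nu}$, and set $\psi_k(\xi):=e^{m\xi^2/2}\phi_k(\xi)$. Letting $t\to\infty$ in \eqref{B-4} and using \eqref{B-3}, we find
\[
\psi_k=\mathbf 1_{\{k=0\}}+\frac h2\cT_k(\psi_{k-1}-\psi_{k+1}),\qquad\cT_k\psi(\xi):=\int_0^\infty\xi_se^{(ik\nu-k^2)s-km(\xi-k)\eta(s)}\psi(\xi_s)\,ds.
\]
For $|k|\le4$, the operator $\cT_k$ is bounded on $C([-4,4])$ uniformly in $\nu$. All $\psi_k$ are bounded by $e^{8m}$ on this interval. Four iterations therefore give
\begin{equation}\label{F-1}
r_\infty(h)=\frac h{\kappa_*}+\frac{h^3}8(\mathcal J_1-\mathcal J_2)+O(h^4),\qquad h\to0,
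\end{equation}
where we used $\int(\cT_11)(0)\,dg=\int_0^\infty\Phi e^{-s}\hat g\,ds=2/\kappa_*$, and
\[
\mathcal J_1:=-\int\big[\cT_1\cT_0(\cT_{-1}1+\cT_11)\big](0)\,dg,\qquad\mathcal J_2:=\int\big[\cT_1\cT_2\cT_11\big](0)\,dg.
\]

\noindent(i) If $\kappa>\kappa_*$, then $\kappa r_\infty(h)-h$ is positive for small $h>0$ by \eqref{F-1}, and it is negative for $h>\kappa$. So it has a positive zero.

\smallskip
\noindent(ii) Fix $b\in(1,c/4)$. We take $\hat g(s)=e^{-L|s|}$ and $m=b/L^2$, with $L$ large. We have $\cT_0\psi(\xi)=m\int_0^\xi\psi$. Moreover, uniformly in $\nu\in\R$ and on $[-4,4]$,
\[
\cT_{\pm1}1=\frac{\pm1}{1\mp i\nu}+O(m),\qquad\cT_1(\xi\mapsto\xi)=\frac1{1-i\nu}+O(m).
\]
It follows that $2/\kappa_*=(1+L)^{-1}+O(m)$, so $m\kappa_*^2\to4b<c$ as $L\to\infty$. It also follows that
\begin{align*}
\mathcal J_1&=m\int\Big(\frac1{1+\nu^2}-\frac1{(1-i\nu)^2}\Big)dg+O(m^2)\\
&=\frac m{1+L}-\frac m{(1+L)^2}+O(m^2)=\frac{b+o(1)}{L^3}.
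\end{align*}
In $\mathcal J_2$, the frequency enters only through $e^{i\nu(s_1+2s_2+s_3)}$ with $s_j\ge0$. Averaging over $g$ thus amounts to replacing $i\nu$ by $-L$. After this replacement, for $k=1,2$, the norm of $\cT_k$ on $C([0,2])$ is at most
\[
e^{4m}\int_0^\infty(k+2e^{-s/m})e^{-kLs}ds\le e^{4m}\Big(\frac1L+2m\Big).
\]
Hence $|\mathcal J_2|\le(1+o(1))L^{-3}$, and $\mathcal J_1>\mathcal J_2$ for large $L$. We fix such an $L$, with $m\kappa_*^2<c$. By \eqref{F-1}, $r_\infty(h)>h/\kappa_*$ for some small $h>0$. Then $\kappa:=h/r_\infty(h)$ satisfies $\kappa<\kappa_*$ and $m\kappa^2<c$, and it admits the required stationary solution. \qed

\section{Conclusion}\label{sec:7}
Under the single restriction \eqref{H}, we have shown that the incoherent state of the inertial Kuramoto-Sakaguchi equation is globally attracting for $\kappa\le\kappa_*$, whatever the distribution of natural frequencies. When \eqref{G} holds and $m\kappa_*^2\le c_0\sigma$, this determines the range of global stability exactly. The Lorentzian example shows that a bound on $m\kappa^2/\sigma$ is necessary for such a result.

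Several questions remain. We have not computed $c_0$, and we only know that its best value lies in $(0,4]$. If \eqref{G} fails, as it may for bimodal distributions, then $\kappa_*$ need not be optimal. Finally, we do not know whether any restriction on the inertia is needed when $\kappa\le2\sigma$.

\appendix
\section{Proof of Lemma \ref{L2.2}}\label{app}

\noindent(i) We follow the proof of Harris' theorem in \cite{HM}. Let $P(x,\cdot)$, $x=(\theta,y)$, be the transition kernel of the diffusion over a time interval of length one. From $dy=(E-y/m)\,dt+\sqrt2\,dB$, the first moment after time $s$ is at most
\begin{equation}\label{App-1}
e^{-s/m}|y|+b,\qquad b:=m\kappa+\sqrt m.
\end{equation}
Set $q:=e^{-1/m}$ and $R:=4b/(1-q)$.

For $h=0$, the kernel $P^0(x,\cdot)$ is a periodized non-degenerate Gaussian whose covariance depends only on $m$. Its density is bounded below on $\T\times[-1,1]$, uniformly in $\nu$ and in $|y|\le R$. Girsanov's theorem and the Cauchy-Schwarz inequality give $P(x,A)\ge e^{-\kappa^2/2}P^0(x,A)^2$ for every Borel set $A$. Hence there is $\alpha=\alpha(m,\kappa)\in(0,1)$ with
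\[
P(x,A)+P(x',A^c)\ge\alpha\qquad\text{whenever }V:=|y|+|y'|\le R.
\]
For such points, $|P(x,\cdot)-P(x',\cdot)|$ has mass at most $2-2\alpha$. Let $\epsilon:=\alpha/(2b)$ and $\|\mu\|_\epsilon:=\int(1+\epsilon|y|)\,d|\mu|$. Then
\[
\|P(x,\cdot)-P(x',\cdot)\|_\epsilon\le
\begin{cases}2-\alpha+\epsilon qV,&V\le R,\\ 2+\epsilon\frac{1+q}2V,&V>R.\end{cases}
\]
In both cases, this is at most $\vartheta(2+\epsilon V)$ with $\vartheta=\vartheta(m,\kappa)<1$. Integrating against the normalized product of the positive and negative parts of a measure of mass zero, we see that $P$ contracts such measures by the factor $\vartheta$ in $\|\cdot\|_\epsilon$. We iterate, and use \eqref{App-1} on the remaining interval of length less than one.

\medskip
\noindent(ii) The difference $\mu-\cM$ solves \eqref{B-1} with the source $\frac ymE\cM$. This source has mass zero and $\|\cdot\|_*$-norm at most $C|h|$. The claim follows from Duhamel's formula and the contraction just proved.

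\medskip
\noindent(iii) The function $f$ solves
\[
\partial_tf+\Big(\nu+\frac ym\Big)\partial_\theta f=\partial_y^2f+\Big(\frac1{2m}-\frac{y^2}{4m^2}\Big)f+E\Big(\frac y{2m}-\partial_y\Big)f+\frac ymE\sqrt{\cM}.
\]
We apply $\partial^\alpha=\partial_\theta^{\alpha_1}\partial_y^{\alpha_2}$ with $|\alpha|\le n$ and test against $\partial^\alpha f$. The constant $\nu$ drops out. Apart from the source, each commutator and each term containing $E$ is a bounded multiple of $\partial^{\alpha'}f$, $y\partial^{\alpha'}f$ or $\partial_y\partial^{\alpha'}f$ with $|\alpha'|\le n$. By Young's inequality,
\begin{equation}\label{App-2}
\frac d{dt}\|f\|_{H^n}^2+c\sum_{|\alpha|\le n}\big(\|\partial_y\partial^\alpha f\|_{L^2}^2+\|y\partial^\alpha f\|_{L^2}^2\big)\le C\big(\|f\|_{H^n}^2+|h|^2\big).
\end{equation}
The usual approximation argument for this linear equation and Gr\"onwall's lemma give the bound on bounded time intervals.

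For large $R$, the part of $\|f\|_{H^n}^2$ coming from $|y|>R$ is absorbed by the left-hand side of \eqref{App-2}. On $|y|\le R$, the weight $\cM^{-1/2}$ and its derivatives are bounded. Therefore
\begin{equation}\label{App-3}
\frac d{dt}\|f\|_{H^n}^2+3\lambda\|f\|_{H^n}^2\le C\big(\|\mu-\cM\|_{H^n}^2+|h|^2\big).
\end{equation}
To estimate the right-hand side, we set
\[
\Theta_j(t):=\sup_{k,\xi}\,(1+|k|+|\xi|)^{j/3}\big|\phi_k(t,\xi)-\mathbf 1_{\{k=0\}}e^{-m\xi^2/2}\big|.
\]
For $s\le1$, we have
\[
\Gamma(s)\ge m\int_0^{\eta(s)}\big(\xi+(k-\xi)x\big)^2dx\ge cs^3(k^2+\xi^2).
\]
Since $\int_0^1\xi_s^2e^{-\Gamma}ds\le1$, the Cauchy-Schwarz inequality gives
\[
e^{-\Gamma(1)}+\int_0^1|\xi_s|e^{-\Gamma(s)}ds\le C(1+|k|+|\xi|)^{-1/3}.
\]
Moreover, $1+|k'|+|\xi_s|$ is comparable to $1+|k|+|\xi|$ when $s\le1$ and $|k'-k|\le1$. Formula \eqref{B-4} on $[t-1,t]$ thus yields
\[
\Theta_{j+1}(t)\le C\sup_{[t-1,t]}\big(\Theta_j+|h|\big).
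\]
Now $\Theta_0\le\|\mu-\cM\|_*$ and $\|\mu(0)-\cM\|_*\le C\|f(0)\|_{L^2}$. Using (ii), we obtain for $t\ge j:=3n+6$
\[
\|\mu(t)-\cM\|_{H^n}\le C\Theta_j(t)\le Ce^{-\lambda t}\big(\|f(0)\|_{L^2}+K\big).
\]
We conclude by applying \eqref{App-2} on $[0,j]$ and \eqref{App-3} on $[j,\infty)$. \qed

\end{document}
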